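\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{A short computation of certain Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the formula, due to
Garsia--Wallach--Xin--Zabrocki and to Manivel, for the tensor square of the
irreducible representation of the symmetric group of shape $(n,n)$. Every
multiplicity is read off from a single $4\times 4$ determinant. Manivel's
second formula, for rectangles with two and four rows, follows from the
first by inverting the variables.
\end{abstract}

\maketitle

\section{Introduction}

Each partition $\lambda$ of $N$ labels an irreducible complex representation
$[\lambda]$ of the symmetric group $\mathcal S_N$, with character
$\chi^\lambda$ (see \cite{mcd}, I.7). The Kronecker coefficients are defined by
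$$[\lambda]\otimes[\mu]=\bigoplus_\nu k_{\lambda\mu\nu}[\nu].$$
They are symmetric in their three indices, because the characters are real.

Few families of such products are known in closed form. One of them is the
square of $[n,n]$, which arose both in the invariant theory of qubits
\cite{gwxz} and in complexity theory \cite{man}. Write $\ell(\lambda)$ for
the number of positive parts of $\lambda$, and put $\lambda_i=0$ for
$i>\ell(\lambda)$. The purpose of this note is to give a simple proof of the
following result.

\begin{theo}[\cite{gwxz}, \cite{man}]
Let $\lambda$ be a partition of $2n$. The multiplicity of $[\lambda]$ in
$[n,n]\otimes[n,n]$ is one if $\ell(\lambda)\le 4$ and
$$\lambda_1\equiv\lambda_2\equiv\lambda_3\equiv\lambda_4\pmod 2,$$
and it is zero otherwise.
\end{theo}

In other words, the constituents are indexed by the even partitions with at
most four parts and the odd partitions with exactly four parts, and each
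occurs once.

Garsia, Wallach, Xin and Zabrocki use recurrences that depend on the length
of $\lambda$; this method is extended in \cite{bwz}. Manivel finds an open
orbit in a space of tensors and describes the components of its boundary.
One can also interpret the multiplicity as the dimension of the space of
$SO_4$-invariants in a Schur module (see \cite{or}, Appendix A.1). The
theorem then becomes a case of the classical description of the
representations of $GL_m$ with an $SO_m$-fixed vector, and the work lies in
proving that description.

The proof below needs only the Frobenius character formula and the expression
of a Schur polynomial as a quotient of determinants. It uses no induction, no
geometry and no Lie theory, and it treats all $\lambda$ with at most four
parts at once. We start, as Rosas does \cite{ros}, from a Schur polynomial
evaluated on a product of two pairs of variables. Her formula for arbitrary
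two-row shapes requires dividing by the Vandermonde determinant and counting
lattice points. For the shape $(n,n)$ we multiply by the square of her
auxiliary factor, as in Weyl's classical method of counting
$SL_2$-invariants. This cancels four of the six Vandermonde factors, and the
other two divide the $2\times 2$ minors of the numerator. The resulting
expression (\ref{pf}) is the smallest nontrivial case of a Pfaffian known
from integrals over orthogonal groups: see \cite{ven}, Section 4, and the
work of Forrester and Rains quoted there. Our contribution is the direct
passage to it from the Kronecker coefficient.

\medskip
Manivel proves a second formula by a separate study of orbits. We deduce it
from Theorem 1, through a known complementation symmetry \cite{bor} whose
short proof we include.

\begin{theo}[\cite{man}]
Let $\nu$ be a partition of $4n$ with $\ell(\nu)\le 3$. The multiplicity of
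$[\nu]$ in $[2n,2n]\otimes[n,n,n,n]$ is one if $\nu=2\lambda$ for a partition
$\lambda$ such that $\lambda_2+\lambda_3-\lambda_1$ is nonnegative and even,
and it is zero otherwise.
\end{theo}

\section{Schur polynomials and constant terms}

We recall the two textbook formulas that we use (\cite{mcd}, I.3 and I.7).
The Schur polynomial in the variables $Z=(z_1,\dots,z_r)$ is
\begin{equation}\label{alt}
s_\lambda(Z)=\frac{\det\bigl(z_i^{\lambda_j+r-j}\bigr)_{1\le i,j\le r}}
{\prod_{i<j}(z_i-z_j)}
\end{equation}
if $\ell(\lambda)\le r$, and it is zero if $\ell(\lambda)>r$. The nonzero
ones are linearly independent. If $\sigma\in\mathcal S_N$ has cycle lengths
$c_1,c_2,\dots$, the Frobenius formula states that
$$p_\sigma(Z):=\prod_j\bigl(z_1^{c_j}+\cdots+z_r^{c_j}\bigr)
=\sum_{|\lambda|=N}\chi^\lambda(\sigma)\,s_\lambda(Z).$$

For two lists of variables $X$ and $Y$, let $XY$ be the list of all products
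$x_iy_j$. Comparing the coefficients of $\chi^\lambda$ in
$p_\sigma(XY)=p_\sigma(X)p_\sigma(Y)$ gives the standard identity
\begin{equation}\label{prod}
s_\lambda(XY)=\sum_{\mu,\nu}k_{\mu\nu\lambda}\,s_\mu(X)\,s_\nu(Y).
\end{equation}

Write $\CT$ for the constant term of a Laurent polynomial. If
$\ell(\mu)\le 2$ and $d=\mu_1-\mu_2+1$, then by (\ref{alt}),
$$(x-x^{-1})^2s_\mu(x,x^{-1})=(x-x^{-1})(x^d-x^{-d}).$$
The constant term is $-2$ for $d=1$ and zero for $d>1$. So for every
partition $\mu$ of $2n$,
\begin{equation}\label{ct}
\CT\,(x-x^{-1})^2s_\mu(x,x^{-1})=
\begin{cases}-2&\text{if }\mu=(n,n),\\ \phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}

\section{Proof of Theorem 1}

Let $k=k_{(n,n),(n,n),\lambda}$. Take $X=(x,x^{-1})$ and $Y=(y,y^{-1})$, so
that $XY=(a,a^{-1},b,b^{-1})$ with $a=xy$ and $b=x/y$. By (\ref{prod}) and
(\ref{ct}),
$$4k=\CT\,(x-x^{-1})^2(y-y^{-1})^2\,s_\lambda(a,a^{-1},b,b^{-1}).$$
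In particular $k=0$ if $\ell(\lambda)>4$.

Suppose that $\ell(\lambda)\le4$, and put $l_i=\lambda_i+4-i$. Since
$$(a-b^{-1})(a^{-1}-b)=-(x-x^{-1})^2,\qquad
(a-b)(a^{-1}-b^{-1})=-(y-y^{-1})^2,$$
the factor in front of $s_\lambda$ cancels four of the six factors in the
denominator of (\ref{alt}). What remains is
$$4k=\CT\,\frac{1}{(a-a^{-1})(b-b^{-1})}
\begin{vmatrix}
a^{l_1}&a^{l_2}&a^{l_3}&a^{l_4}\\
a^{-l_1}&a^{-l_2}&a^{-l_3}&a^{-l_4}\\
b^{l_1}&b^{l_2}&b^{l_3}&b^{l_4}\\
b^{-l_1}&b^{-l_2}&b^{-l_3}&b^{-l_4}
\end{vmatrix}.$$

Expand the determinant along its first two rows. Their minor in columns
$i<j$, divided by $a-a^{-1}$, is
$$\frac{a^d-a^{-d}}{a-a^{-1}}=a^{d-1}+a^{d-3}+\cdots+a^{1-d},
\qquad d=l_i-l_j>0.$$
Its constant term $e_{ij}$ is $1$ if $l_i-l_j$ is odd and $0$ if it is even.
The same holds for the last two rows, with $b$ in place of $a$. A monomial
$a^ub^v=x^{u+v}y^{u-v}$ is constant only if $u=v=0$, so the constant terms
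multiply. The six terms of the expansion then agree in pairs, and
\begin{equation}\label{pf}
2k=e_{12}e_{34}-e_{13}e_{24}+e_{14}e_{23}.
\end{equation}

As $l_1+l_2+l_3+l_4=2n+6$ is even, the two factors in each of these products
are equal. Moreover $e_{13}\equiv e_{12}+e_{23}\pmod 2$. Hence
$$2k=e_{12}-e_{13}+e_{23}=2e_{12}e_{23},$$
that is, $k=e_{12}e_{23}=e_{12}e_{23}e_{34}$. Finally $e_{i,i+1}=1$ exactly
when $\lambda_i\equiv\lambda_{i+1}\pmod2$. This proves Theorem 1. \qed

\section{Proof of Theorem 2}

Let $Z^{-1}=(z_1^{-1},\dots,z_r^{-1})$. If $\ell(\alpha)\le r$ and
$\alpha_1\le m$, then
\begin{equation}\label{inv}
(z_1\cdots z_r)^m\,s_\alpha(Z^{-1})=s_{(m-\alpha_r,\dots,m-\alpha_1)}(Z).
\end{equation}
To see this, write $s_\alpha(Z^{-1})$ as a quotient of two determinants by
(\ref{alt}). Multiply row $i$ by $z_i^{m+r-1}$ in the numerator and by
$z_i^{r-1}$ in the denominator, and reverse the order of the columns in both.

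Now take $X=(x,x^{-1})$, $Y=(y_1,y_2,y_3)$ and $D=y_1y_2y_3$. The six entries
of $XY$ have product $D^2$, and their inverses are the entries of $XY^{-1}$.
So (\ref{inv}) gives
$$s_{(n,n,n,n)}(XY)=D^{2n}\,s_{(n,n)}(XY^{-1}).$$
Expand both sides by (\ref{prod}), multiply by $(x-x^{-1})^2$ and take the
constant term in $x$. By (\ref{ct}) and the symmetry of the Kronecker
coefficients,
$$\sum_{\ell(\nu)\le3}k_{(2n,2n),(n,n,n,n),\nu}\,s_\nu(Y)
=D^{2n}\sum_{\ell(\rho)\le3}k_{(n,n),(n,n),\rho}\,s_\rho(Y^{-1}).$$

By Theorem 1, the right-hand side is the sum of the terms
$D^{2n}s_{2\alpha}(Y^{-1})$ over the partitions $\alpha$ of $n$ with
$\ell(\alpha)\le3$. By (\ref{inv}), such a term equals $s_{2\lambda}(Y)$, where
$\lambda=(n-\alpha_3,n-\alpha_2,n-\alpha_1)$. In this way we obtain, once
each, the partitions $\lambda$ of $2n$ with $\ell(\lambda)\le3$ and
$\lambda_1\le n$. Since $\lambda_2+\lambda_3-\lambda_1=2(n-\lambda_1)$, these
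are the partitions of the statement. Comparing the coefficients of
$s_\nu(Y)$ proves Theorem 2. \qed

\begin{thebibliography}{9}

\bibitem{bor} E. Briand, R. Orellana, M. Rosas,
\emph{Rectangular symmetries for coefficients of symmetric functions},
arXiv:1410.8017.

\bibitem{bwz} A. Brown, S. van Willigenburg, M. Zabrocki,
\emph{Expressions for Catalan Kronecker products},
Pacific J. Math. \textbf{248} (2010), 31--48.

\bibitem{gwxz} A. Garsia, N. Wallach, G. Xin, M. Zabrocki,
\emph{Kronecker coefficients via symmetric functions and constant term
identities}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250022.

\bibitem{mcd} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{man} L. Manivel,
\emph{A note on certain Kronecker coefficients},
Proc. Amer. Math. Soc. \textbf{138} (2010), 1--7.

\bibitem{or} D. O'Connor, S. Ramgoolam,
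\emph{Negative heat capacities in spherically symmetric sectors of $d$-matrix
quantum mechanics}, arXiv:2606.09521.

\bibitem{ros} M. Rosas,
\emph{The Kronecker product of Schur functions indexed by two-row shapes or
hook shapes}, J. Algebraic Combin. \textbf{14} (2001), 153--173.

\bibitem{ven} V. Venkateswaran,
\emph{Vanishing integrals for Hall--Littlewood polynomials},
arXiv:1011.4734.

\end{thebibliography}

\end{document}
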